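# The low-frequency spectrum of a rotating stratified fluid: gaps at edges and a sharp Weyl law in ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colin de Verdière and Vidal proved that the Poincaré operator of a rotating stratified fluid has spectrum $[-\omega_+,\omega_+]$ in every smooth bounded domain. We show that this holds for $C^1$ domains and fails for some convex Lipschitz domains. For ellipsoids we prove their conjectured Weyl law for the surface modes. We obtain an optimal bounded remainder, uniformly on the whole low-frequency interval. The leading term is explicit and does not depend on the rotation vector.

## 1. Introduction

Fix a buoyancy frequency $N>0$ and a rotation vector $\Omega$. Put $F=2\Omega$ and $f=|F|$. For an open set $D\subset\mathbb R^3$, let $L^2_\sigma(D)$ be the closure of the smooth, compactly supported, divergence-free fields. Its orthogonal complement $\mathcal G_D$ is the space of $L^2$ gradients. The *Poincaré operator* $\mathcal P_D$ is the compression to $\mathcal H_D=L^2_\sigma(D)\oplus L^2(D)$ of the Hermitian matrix
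$$\mathbf A(u,\rho)=i\,(F\times u+N\rho e_3,\,-Nu_3).$$
The eigenvalues $\pm\omega_-,\pm\omega_+$ of $\mathbf A$ are the roots of
$$\delta=\delta(\omega)=\omega^4-(N^2+f^2)\omega^2+N^2F_3^2 .$$
We assume $F_3\ne0$, since otherwise the low-frequency interval $(0,\omega_-)$ is empty. Then $0<\omega_-\le N\le\omega_+$. Moreover, $\omega_-=N$ exactly when $F$ is vertical and $f\ge N$.

### Known results

Modes with frequency in $(0,\omega_-)$ were studied in spheres and cylinders by Friedlander and Siegmann [FS], and at a plane wall by Rhines [R]. Colin de Verdière and Vidal [CV, Theorem 2.2] proved that $\sigma(\mathcal P_D)=[-\omega_+,\omega_+]$ for bounded $C^\infty$ domains. De Hoop, Holman and Iantchenko [HHI] later determined the essential spectrum of a compressible model with variable coefficients, again for smooth boundaries.

In an ellipsoid, the spaces $\mathcal H_{\le n}$ of polynomial states of degree at most $n$ are invariant and have dense union [BR, VC]. The *eigenvalues of degree $n$* are those on $\mathcal H_{\le n}\ominus\mathcal H_{\le n-1}$. Their leading distribution, of order $n^2$, is known [CV2, VC], but it does not detect the interval $(0,\omega_-)$.

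It is proved in [CV] that the boundary pressures are spherical harmonics. It is observed there numerically that at most $2n+3$ eigenvalues of degree $n$ satisfy $0<|\omega|<\omega_-$. The authors ask for the number of these eigenvalues, and conjecture a leading-order Weyl law on compact subintervals of $(0,\omega_-)$ [CV, Conjecture 8.1]. I know of no earlier proof.

### New results

Define the lens $D_\varepsilon=\{|x_3|<\varepsilon(1-x_1^2-x_2^2)\}$ and the countable compact set
$$\mathcal R=\text{closure of }\Big\{\pm\frac{m}{(2k+1)m+2k(k+1)}:\ m\ge1,\ k\ge0\text{ integers}\Big\}.$$

**Theorem 1.**

(a) *Let $D$ be any open set. Suppose that near one boundary point, $D$ is the region on one side of a graph that is differentiable at that point, with unit normal $\mathbf n$ satisfying $N|\mathbf n\times e_3|\ge\omega_-$. Then $\sigma(\mathcal P_D)=[-\omega_+,\omega_+]$. In particular this holds for every bounded $C^1$ domain.*

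(b) *For every $\omega\in(0,\omega_-)$ outside a countable set, there is a bounded convex domain $D$, a linear image of a lens, with $\omega\notin\sigma(\mathcal P_D)$.*

(c) *If $F=fe_3$, then in Hausdorff distance*
$$\sigma(\mathcal P_{D_\varepsilon})\longrightarrow\{\omega_-\le|\omega|\le\omega_+\}\cup f\mathcal R\qquad(\varepsilon\to0).$$
*Thus the number of gaps tends to infinity, and the measure of the spectrum in $(-\omega_-,\omega_-)$ tends to zero.*

Now let $E$ be a solid ellipsoid centred at $0$, of any shape and orientation. Let $\mathcal N_n(\omega)$ count, with multiplicity, the eigenvalues of degree $n$ in $(0,\omega]$. Let $\mathcal N_n^{\rm tot}$ count those in $(0,\omega_-)$. Put
$$\mu(\omega)=\frac{\operatorname{vol}\{x\in E:\ 0<Nx_3\le\omega|x|\}}{\operatorname{vol}E}.$$
In polar coordinates one sees that $\mu$ is bi-Lipschitz from $[0,N]$ onto $[0,\frac12]$.

**Theorem 2.**

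(a) *There is $C=C(E,N,\Omega)$ such that, for all $n\ge1$ and all $0<\omega<\omega_-$,*
$$|\mathcal N_n(\omega)-(2n+3)\mu(\omega)|\le C.$$
*In particular $\mathcal N_n^{\rm tot}=(2n+3)\mu(\omega_-)+O(1)$.*

(b) *Always $\mathcal N_n^{\rm tot}\le n$. So at most $2n$ eigenvalues of degree $n$ satisfy $0<|\omega|<\omega_-$.*

(c) *Let $F=fe_3$, $E=\{x_1^2+x_2^2+x_3^2/d^2<1\}$ and $\ell=n+1$. Then $\mathcal N_n^{\rm tot}$ is exactly the number of $m\in\{1,\dots,\ell\}$ such that*

- *if $f<N$: $\ m(m+1)\big(f^2+d^2(N^2-f^2)\big)<f^2\ell(\ell+1)$;*
- *if $f\ge N$: $\ \ell-m$ is odd, or $N\big(\ell(\ell+1)-m^2\big)>fm$.*

Part (a) implies Conjecture 8.1 of [CV], as explained in Section 4. Its remainder cannot be improved to $o(1)$, because $\mathcal N_n$ has integer jumps. It also shows that the $k$-th eigenvalue of degree $n$ in $(0,\omega_-)$ is $\mu^{-1}(k/(2n+3))+O(1/n)$, uniformly in $k$. To this accuracy, rotation only fixes where the sequence stops. The bound in (b) is attained in (c) when $f=N$.

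## 2. The pressure matrix

The dot product is bilinear, and $[b]v=b\times v$. Complex conjugation shows that all spectra of $\mathcal P_D$ considered here are symmetric about $0$, so we take $\omega>0$. Set $\eta=N^2-\omega^2$ and
$$S^\circ=\omega^2I-N^2e_3e_3^T,\qquad Q=S^\circ-i\omega[F],$$
$$\Sigma^\circ=\eta I-N^2e_3e_3^T+FF^T,\qquad w^\circ=S^\circ F .$$
The eigenvalues of $\Sigma^\circ$ are $\eta$ and $\omega_\pm^2-\omega^2$. Hence $\det\Sigma^\circ=\eta\delta$, and $\Sigma^\circ>0$ for $0\le\omega<\omega_-$.

For $0<\omega<\omega_-$, let $M$ be the upper left $3\times3$ block of $(\mathbf A-\omega)^{-1}$. Then $dM/d\omega>0$. Eliminating $\rho$ gives $M=-\omega Q^{-1}$. For real symmetric $G$ and real $b$,
$$\operatorname{adj}(G+i[b])=\operatorname{adj}G-bb^T-i[Gb],\qquad \det(G+i[b])=\det G-b\cdot Gb.$$
It follows that $\det Q=\omega^2\delta$ and
$$\delta M=\omega\Sigma^\circ-i[w^\circ],\qquad \det M=-\omega/\delta. \tag{1}$$
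The real part of the identity $\operatorname{adj}(\delta M)=\delta Q$ is
$$\omega^2\operatorname{adj}\Sigma^\circ-w^\circ w^{\circ T}=\delta S^\circ. \tag{2}$$
The matrix $S^\circ$ does not involve $F$. This is why $\mu$ is independent of the rotation.

## 3. Proof of Theorem 1

### Part (a)

Let $H$ be $\mathbb R^3$ or a half-space. Suppose that translated dilates $D_j$ of $D$ eventually contain each compact subset of $H$, and eventually miss each compact subset of $\mathbb R^3\setminus\overline H$. We claim that $\sigma(\mathcal P_H)\subset\sigma(\mathcal P_D)$.

Gradients of functions in $C_c^\infty(\mathbb R^3)$ are dense in $\mathcal G_H$ [G, Chapters II–III]. So, given $\omega\in\sigma(\mathcal P_H)$ and $\varepsilon>0$, there are a unit vector $X\in C_c^\infty(H)^4$ with divergence-free velocity and a function $p\in C_c^\infty(\mathbb R^3)$ such that
$$\|(\mathbf A-\omega)X-(\nabla p,0)\|_{L^2(H)}<\varepsilon.$$
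For large $j$ we have $X\in\mathcal H_{D_j}$, and the same inequality holds on $D_j$ by dominated convergence. Since $\mathcal P_{D_j}$ is unitarily equivalent to $\mathcal P_D$, the claim follows.

Dilating about an interior point gives $H=\mathbb R^3$. There $\mathcal P_H$ is a Fourier multiplier with the classical dispersion relation
$$\omega^2|\xi|^2=N^2|e_3\times\xi|^2+(F\cdot\xi)^2.$$
Hence $[\omega_-,\omega_+]\subset\sigma(\mathcal P_D)$ for every nonempty open $D$.

Dilating about the given boundary point gives $H=\{x\cdot\mathbf n<0\}$. We use a trapped wave of the type found in [R]. Let $0<\omega<\omega_-$. By hypothesis there is a real unit vector $\tau\perp\mathbf n$ with $N\tau_3=\omega$. Put $k=M^{-1}\tau$. Then
$$k\cdot Mk=k\cdot\tau=-\omega^{-1}\tau\cdot S^\circ\tau=0.$$
By (1), $k\cdot\Sigma^\circ k=0$, so $k$ is not a complex multiple of a real vector. Some multiple of $k$ therefore has the form
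$$\zeta=\pm i\,\mathbf n\times\tau+\kappa\mathbf n,\qquad \operatorname{Re}\kappa>0.$$
Both $M\zeta$ and $\mathbf n\times\zeta$ are nonzero multiples of $\tau$. Thus $(\mathbf A-\omega)(\mathbf n\times\zeta,\rho_0)=(c\zeta,0)$ for some numbers $\rho_0,c$.

Take $\chi\in C_c^\infty(\mathbb R^3)$ with $\chi(0)\neq0$, and set
$$g_s=\chi e^{s\zeta\cdot x},\qquad X_s=(s^{-1}\mathbf n\times\nabla g_s,\ \rho_0g_s)\in\mathcal H_H.$$
As $s\to\infty$, we have $\|X_s\|\asymp s^{-1/2}$, whereas $(\mathbf A-\omega)X_s-(cs^{-1}\nabla g_s,0)$ has norm $O(s^{-3/2})$. So $\omega\in\sigma(\mathcal P_H)$. The spectrum is closed and $\|\mathcal P_D\|\le\omega_+$, which proves the first assertion. For a bounded $C^1$ domain, use a boundary point where $x_1$ is maximal.

### Parts (b) and (c)

Let $T_D$ be the compression of $i[e_3]$ to $\mathcal G_D$.

**Lemma 3.** *The Hausdorff distance between $\sigma(T_{D_\varepsilon})$ and $\mathcal R$ is $O(\varepsilon)$.*

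*Proof.* Write $T=T_{D_\varepsilon}$. Use cylindrical coordinates $(r,\theta,x_3)$, and put $h=\varepsilon(1-r^2)$. Gradients of polynomials are dense in $\mathcal G_{D_\varepsilon}$. For polynomials $\phi,\psi$, the divergence theorem gives
$$\langle T\nabla\phi,\nabla\psi\rangle=-2i\varepsilon\sum_\pm\int_{r<1}(\partial_\theta\phi\,\bar\psi)|_{x_3=\pm h}\,dx_1dx_2. \tag{3}$$
Use $g(h)+g(-h)=\int_{-h}^h\partial_3(x_3g/h)\,dx_3$ and integrate by parts in $\theta$. The right side becomes
$$-2i\varepsilon\int_{D_\varepsilon}\Big(\frac1h\,\partial_\theta\phi\,\bar\psi+\frac{x_3}h\big(\partial_\theta\phi\,\partial_3\bar\psi-\partial_3\phi\,\partial_\theta\bar\psi\big)\Big).$$
Let $\psi^\flat(x_1,x_2)$ be the vertical mean of $\psi$, which is a polynomial. The Poincaré inequality on vertical segments gives $\|(\psi-\psi^\flat)/h\|\le\|\partial_3\psi\|$. Therefore
$$\langle T\nabla\phi,\nabla\psi\rangle=\langle T\nabla\phi^\flat,\nabla\psi^\flat\rangle+O(\varepsilon)\|\nabla\phi\|\|\nabla\psi\|.$$

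Let $P_0$ project onto the closure of the gradients of polynomials $g(x_1,x_2)$. Differentiating $\phi^\flat=\frac12\int_{-1}^1\phi(x_1,x_2,sh)\,ds$ gives
$$\langle\nabla\phi^\flat-\nabla\phi,\nabla g\rangle=\int_{D_\varepsilon}\frac{x_3}h\,\partial_3\phi\ \nabla h\cdot\nabla\bar g .$$
So $\|\nabla\phi^\flat-P_0\nabla\phi\|\le2\varepsilon\|\nabla\phi\|$, and hence $\|T-P_0TP_0\|=O(\varepsilon)$.

By (3), the eigenvalue equation for $P_0TP_0$ on the range of $P_0$ is
$$-2i\partial_\theta g=-\lambda\operatorname{div}\big((1-r^2)\nabla g\big).$$
This is the classical equation for topographic waves in a paraboloidal basin; see [B]. The operator $-\operatorname{div}(1-r^2)\nabla$ is symmetric on polynomials on the disc and does not raise degrees. So the orthogonal polynomials with leading terms $r^je^{im\theta}$, $j=|m|+2k$, are eigenfunctions. Comparing leading terms gives the eigenvalues
$$j(j+2)-m^2=2\big((2k+1)|m|+2k(k+1)\big).$$
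Their gradients span a dense subspace of the range of $P_0$. Thus $\sigma(P_0TP_0)=\mathcal R$. Both $T$ and $P_0TP_0$ are self-adjoint, so the lemma follows. ∎

Fix $0<\omega<\omega_-$, and write $R=\mathbf A-\omega$ in blocks on $\mathcal H_D\oplus\mathcal G_D$. Then $R_{11}=\mathcal P_D-\omega$, and $M_D:=(R^{-1})_{22}$ is the compression of $M$ to $\mathcal G_D$. By Schur complements, $R_{11}$ is invertible if and only if $M_D$ is, and then
$$M_D^{-1}=R_{22}-R_{21}R_{11}^{-1}R_{12}. \tag{4}$$

Let $L_\omega$ be $(\Sigma^\circ)^{1/2}$ times a rotation, chosen so that
$$L_\omega^{-1}ML_\omega^{-T}=\frac\omega\delta\big(I-i\lambda(\omega)^{-1}[e_3]\big),\qquad\lambda(\omega)>0.$$
Taking determinants gives $\lambda(\omega)^{-2}=1+\delta/(\omega^2\eta)$. Changing variables in the form $\int_D\langle M\nabla\phi,\nabla\psi\rangle$, we obtain
$$\omega\in\sigma(\mathcal P_D)\iff\lambda(\omega)\in\sigma(T_{L_\omega^{-1}D}). \tag{5}$$
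The function $\lambda$ is analytic and nonconstant, so $\lambda^{-1}(\mathcal R)$ is countable. For any other $\omega$, take $D=L_\omega D_\varepsilon$ with $\varepsilon$ small. This proves (b).

If $F=fe_3$, then $\lambda(\omega)=\omega/f$. Also $L_\omega^{-1}D_\varepsilon$ is a dilate of $D_{\varepsilon'}$, where $\varepsilon'=\varepsilon\sqrt{\eta/(f^2-\omega^2)}$. By (5) and Lemma 3, each compact subset of $(0,\omega_-)\setminus f\mathcal R$ misses the spectrum for small $\varepsilon$.

Conversely, let $\omega\in f\mathcal R\cap(0,\omega_-)$. By Lemma 3, either $M_{D_\varepsilon}$ is not invertible or $\|M_{D_\varepsilon}^{-1}\|\ge c/\varepsilon$. By (4), $\operatorname{dist}(\omega,\sigma(\mathcal P_{D_\varepsilon}))=O(\varepsilon)$. The band $[\omega_-,\omega_+]$ always lies in the spectrum, so (c) follows. ∎

## 4. Ellipsoids: reduction to an index

After a dilation, $E=L\mathbb B$, where $\mathbb B$ is the unit ball and $\det L=1$. Put
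$$\Sigma=L^{-1}\Sigma^\circ L^{-T},\qquad q=\operatorname{adj}\Sigma,\qquad w=L^Tw^\circ,\qquad S=S_\omega=L^TS^\circ L.$$
Then (1) and (2) become
$$\delta L^{-1}ML^{-T}=\omega\Sigma-i[w],\qquad \omega^2q-ww^T=\delta S. \tag{6}$$

Let $\mathcal Y_\ell\subset L^2(S^2)$ be the spherical harmonics of degree $\ell$, and let $J=-i\,y\times\nabla$. For real symmetric $G$, write $G(J)=\sum G_{ab}J_aJ_b$. This is monotone in $G$, and $I(J)=\ell(\ell+1)$ on $\mathcal Y_\ell$. The operator $W=w\cdot J$ has eigenvalues $m|w|$, $|m|\le\ell$. We write $\nu(H)$ for the number of negative eigenvalues of a Hermitian operator $H$.

Let $\Pi_\ell$ denote the polynomials of degree at most $\ell$. The Poincaré inequality along the top eigenvector of $\Sigma$ shows that
$$\Delta_\Sigma=\operatorname{div}\Sigma\nabla:\ (1-|y|^2)\Pi_{\ell-2}\to\Pi_{\ell-2} \tag{7}$$
is injective, hence bijective. Its inverse has $L^2$ norm at most $C/\|\Sigma\|$. This remains true when $\Sigma\ne0$ is only semidefinite.

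So the trace $Y$ of any element of $\Pi_\ell$ has a unique extension $\phi\in\Pi_\ell$ with $\Delta_\Sigma\phi=0$. Define $\Lambda Y=y\cdot\Sigma\nabla\phi|_{S^2}$. This Dirichlet-to-Neumann operator is symmetric and does not raise degrees, so it preserves each $\mathcal Y_\ell$. The boundary condition on the pressure, called the Kelvin equation in [CV], is $K_\omega Y=0$, where
$$K_\omega Y:=y\cdot(\omega\Sigma-i[w])\nabla\phi=(\omega\Lambda-W)Y.$$
The antisymmetric part of the following integral depends only on the trace. Dirichlet's principle therefore gives
$$\langle K_\omega Y,Y\rangle=\min_{\phi|_{S^2}=Y}\int_{\mathbb B}\langle(\omega\Sigma-i[w])\nabla\phi,\nabla\phi\rangle. \tag{8}$$

From now on $\ell=n+1$, and all operators act on $\mathcal Y_\ell$.

**Lemma 4.** *For $0<\omega<\omega_-$ we have $\mathcal N_n(\omega)=\ell-\nu(K_\omega)$.*

*Proof.* The eigenvectors in $\mathcal H_{\le n}$ are the states $(\mathbf A-\omega)^{-1}(\nabla\phi,0)$ with $\phi\in\Pi_{n+1}$ and $M\nabla\phi$ divergence-free and tangent to $\partial E$. Modulo constants, such $\phi$ correspond to the kernel of $K_\omega$ on $\mathcal Y_1\oplus\dots\oplus\mathcal Y_{n+1}$. So the multiplicity of $\omega$ in degree $n$ is $\dim\ker K_\omega|_{\mathcal Y_\ell}$.

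By (6), (8) and $dM/d\omega>0$, the ordered eigenvalues of $K_\omega/\delta$ are strictly increasing in $\omega$. They are continuous on $[0,\omega_-)$. At $\omega=0$ we have $K_0=-W$ with $w\ne0$, so exactly $\ell$ of them start negative. ∎

**Proof of Theorem 2(b).** Let $P_\ell$ be the Legendre polynomial. For $k\in\mathbb C^3$ with $k\cdot k=1$, the trace of $\phi_k(y)=P_\ell(k\cdot y)$ lies in $\mathcal Y_\ell$. This follows by analytic continuation from real $k$.

Since $\det M<0$, the Hermitian form $\omega\Sigma-i[w]$ is negative on a nonempty open complex cone. This cone contains some $k$ with $k\cdot k=1$. Inserting $\phi_k$ in (8) gives $\nu(K_\omega)\ge1$. Now apply Lemma 4. ∎

**Proof of Theorem 2(c).** Here $K_\omega/\delta$ is a fixed positive multiple of
$$(f^2-\omega^2)^{-1}(\omega\Lambda_\gamma+fJ_3),\qquad \gamma=\frac{f^2-\omega^2}{d^2\eta},$$
where $\Lambda_\gamma$ corresponds to $\Sigma=\operatorname{diag}(1,1,\gamma)$. The harmonic extensions are the classical spheroidal harmonics. They show that on $Y_\ell^{\pm m}$ the operator $\Lambda_\gamma$ has the eigenvalue
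$$\lambda_m=m+\gamma\,\frac{xp'(x)}{p(x)}=m+\sum_{p(x_i)=0}\frac{\gamma}{1-(1-\gamma)x_i^2},$$
where $p=P_\ell^{(m)}$ is the $m$-th derivative and $x^2=1/(1-\gamma)$. By the proof of Lemma 4, we must count the $m\in\{1,\dots,\ell\}$ for which $(\omega\lambda_m-fm)/(f^2-\omega^2)$ has a positive limit as $\omega\uparrow\omega_-$.

Put $e=\ell(\ell+1)-m(m+1)$, so that $(1-x^2)p''-2(m+1)xp'+ep=0$.

- If $f<N$, then $\gamma\to0$ and $xp'/p\to e/(2m+2)$. The limit is
$$-\frac m{2f}+\frac{fe}{2(m+1)d^2(N^2-f^2)}.$$
- If $f>N$, then $\gamma\to\infty$. For odd $\ell-m$ we get $\lambda_m\to\infty$. For even $\ell-m$ we get $\lambda_m\to m-p''(0)/p(0)=\ell(\ell+1)-m^2$.
- If $f=N$, then $\gamma=d^{-2}$. The limit is $+\infty$ for $m<\ell$ and negative for $m=\ell$.

These give the stated conditions. ∎

**Relation to the conjecture.** At a unit covector $(y,\xi)$ of $S^2$, the principal symbol of $K_\omega$ is $\omega\sqrt{j\cdot qj}-w\cdot j$, where $j=y\times\xi$. Conjecture 8.1 of [CV] says that the number of eigenvalues of degree $n$ in $[a,b]\subset(0,\omega_-)$ is asymptotic to $2n+3$ times the Liouville average of the number of zeros $\omega\in[a,b]$ of this symbol.

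By (6), the symbol vanishes at one of $\pm j$ exactly when $N|(Lj)_3|=\omega|Lj|$, and it never vanishes at both. The vector $j$ is uniformly distributed on $S^2$. So the average is $\mu(b)-\mu(a)$, and Theorem 2(a) implies the conjecture.

## 5. Three lemmas

To prove Theorem 2(a) we compare $\Lambda$ with $A:=q(J)^{1/2}$. Then we compare $\omega A-W$ with $\omega^2A^2-W^2=\delta S(J)$. Finally we compute the index of $S(J)$. The errors must be tracked as $\delta\to0$.

**Lemma 5.** *Let $\Sigma>0$, $t=\|\Sigma\|$ and $\beta=\ell(\ell+1)\det\Sigma$. Then $A^2\ge\beta/t$ and*
$$-\beta A^{-2}-6te^{-A/(8t)}\le\Lambda-A\le6te^{-A/(8t)}.$$
*In particular $\|\Lambda-A\|\le7t$.*

*Proof.* The first claim holds because $q\ge t^{-1}\det\Sigma$. For the second we use confocal shells. For $0\le r<1/(2t)$ and $y\in S^2$, put
$$R=(I-2r\Sigma)^{1/2},\qquad p=\det R\le1,\qquad U(r,y)=\phi(Ry),\qquad z=R^{-1}y.$$
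The volume element is $p\,(z\cdot\Sigma z)\,dr\,dy$. Moreover,
$$\partial_rU=-z\cdot\Sigma\nabla\phi,\qquad z\times\nabla\phi=p^{-1}R(y\times\nabla_yU),\qquad RqR=q-2r(\det\Sigma)I.$$
Lagrange's identity reads
$$(z\cdot\Sigma z)\langle\Sigma\nabla\phi,\nabla\phi\rangle=|z\cdot\Sigma\nabla\phi|^2+\langle q(z\times\nabla\phi),z\times\nabla\phi\rangle.$$
Let $s=\int_0^rdr/p$, so $s\ge r$, and put $s_0=1/(4t)$. The energy $\int\langle\Sigma\nabla\phi,\nabla\phi\rangle$ of the shell $0<s<s_0$ is a sum of nonnegative contributions from the spherical harmonic components of $U$. The component in $\mathcal Y_\ell$ contributes
$$\int_0^{s_0}\Big(\|\partial_sU\|^2+\langle(A^2-2r(s)\beta)U,U\rangle\Big)ds.$$

For the upper bound, take $U=\sinh((s_0-s)A)\sinh(s_0A)^{-1}Y$, extended by zero inside the shell. Dirichlet's principle gives
$$\Lambda\le A\coth(s_0A)\le A+4te^{-A/(4t)}.$$

For the lower bound, discard the interior and the other degrees, and diagonalise $A$. For an eigenvalue $a$, put $V=a^2-2r(s)\beta$. Since $2s\beta/a^2\le\frac12$, we have
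$$0<V^{-1}\le a^{-2}(1+4\beta s/a^2).$$
Let $v=a(e^{-as}-e^{-as_0})$. For any $u$ with $u(0)=1$, integrate the inequality
$$|u'|^2+V|u|^2\ge-2\operatorname{Re}(uv)'-v^2-v'^2/V.$$
Since $\int v^2\le a/2$ and $\int v'^2/V\le a/2+\beta/a^2$, this gives
$$\int_0^{s_0}(|u'|^2+V|u|^2)\,ds\ge a-\beta/a^2-2ae^{-a/(4t)}.$$
Finally, $2ae^{-a/(4t)}\le6te^{-a/(8t)}$. ∎

**Lemma 6.** *Let $H\ge h>0$ commute with complex conjugation, and suppose $h^{-3}\|[H^2,W]\|\le\alpha\le\frac14$. Then*
$$\nu\big((1+2\alpha)^2H^2-W^2\big)\le2\nu\big((1+\alpha)H-W\big),$$
$$2\nu\big((1-\alpha)H-W\big)\le\nu\big((1-2\alpha)^2H^2-W^2\big).$$

*Proof.* The operator $Z=H^{-1/2}WH^{-1/2}$ anticommutes with complex conjugation, so its spectrum is symmetric. Hence, for $s>0$, $2\nu(sH-W)$ is the number of singular values of $Z$ exceeding $s$. The corresponding number for $WH^{-1}$ is $\nu(s^2H^2-W^2)$.

The formula $x^{-1/4}=c\int_0^\infty\lambda^{-1/4}(x+\lambda)^{-1}d\lambda$, applied to $H^2$, gives
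$$\|[H^{-1/2},W]\|\le\tfrac14h^{-5/2}\|[H^2,W]\|.$$
So $\|Z-WH^{-1}\|\le\alpha$, and corresponding singular values differ by at most $\alpha$. ∎

The next proof uses the classical link between the asymmetric top and Lamé's equation [KI].

**Lemma 7.** *Uniformly in $\omega>0$ and $\ell$,*
$$\nu(S_\omega(J))=(2\ell+1)(1-2\mu(\omega))+O(1).$$

*Proof.* For $\omega\ge N$ we have $S\ge0$ and $\mu=\frac12$. For $\omega<N$, rotate so that $S=\operatorname{diag}(s_1,s_2,-s_3)$ with all $s_i>0$. Since $S$ is $\omega^2L^TL$ minus a nonnegative rank-one matrix, interlacing bounds $|\log(s_1/s_2)|$ in terms of $L$ alone.

The irreducible representation $\mathcal Y_\ell$ is equivalent to the one on trigonometric polynomials of degree at most $\ell$ given by
$$J_1=\ell\cos\theta-\sin\theta\,\partial_\theta,\qquad J_2=\ell\sin\theta+\cos\theta\,\partial_\theta,\qquad J_3=-i\partial_\theta.$$
Put $a=s_1+s_3$, $b=s_2+s_3$ and $p=a\sin^2\theta+b\cos^2\theta$. Then
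$$S(J)=p\,\partial_\theta^2+(\tfrac12-\ell)p'\partial_\theta+\ell^2(s_1\cos^2\theta+s_2\sin^2\theta)+\ell(s_1\sin^2\theta+s_2\cos^2\theta).$$
With $du=d\theta/\sqrt p$, this gives
$$p^{-\ell/2}S(J)\,p^{\ell/2}=\partial_u^2+\lambda^2V,\qquad \lambda^2=\ell(\ell+1),\quad V=\frac{ab}p-s_3.$$
On each quarter period, $V$ runs monotonically between $s_1$ and $s_2$.

So $S(J)$ is equivalent to the restriction of this periodic Hill operator to an invariant space of dimension $2\ell+1$. The nonzero elements of this space have at most $2\ell$ zeros. Number the periodic eigenvalues in decreasing order, starting from $0$. The eigenfunctions numbered $2k-1$ and $2k$ have exactly $2k$ zeros [CL, Chapter 8]. Hence the eigenvalues of $S(J)$ are the top $2\ell+1$ periodic eigenvalues.

By Sturm theory, the number of nonnegative periodic eigenvalues is, up to $O(1)$, the number of zeros in one period of a real solution of $g''+\lambda^2Vg=0$. The Prüfer angle defined by $\tan\vartheta=\lambda\sqrt V g/g'$ satisfies
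$$\vartheta'=\lambda\sqrt V+\tfrac14(\log V)'\sin2\vartheta.$$
The total variation of $\log V$ is bounded. So that number is $2\lambda I+O(1)$, where
$$I=\frac1{2\pi}\int_0^{2\pi}\sqrt{V/p}\ d\theta=\frac1{2\pi}\int_0^{2\pi}\Big(\frac{s_1\cos^2\varphi+s_2\sin^2\varphi}{s_1\cos^2\varphi+s_2\sin^2\varphi+s_3}\Big)^{1/2}d\varphi.$$
Here we substituted $\tan\varphi=\sqrt{a/b}\,\tan\theta$. In cylindrical coordinates, the last expression is the proportion of the unit sphere on which $j\cdot Sj>0$. Thus $I=2\mu(\omega)\le1$, and $S(J)$ has $(2\ell+1)\,2\mu(\omega)+O(1)$ nonnegative eigenvalues. ∎

## 6. Proof of Theorem 2(a)

Constants depend only on $E,N,\Omega$. By part (b) we may assume that $\ell$ is large.

**Proposition 8.** *There are $C,C_1$ such that, for $C_1/\ell\le\omega\le\omega_--C_1/\ell$,*
$$\nu(S(J)+C\omega\ell)\le2\nu(K_\omega)\le\nu(S(J)-C\omega\ell). \tag{9}$$
*If $\omega_-<N$ and $r\ge1$ is fixed, then for large $\ell$ and $\omega_-/2\le\omega\le\omega_--\ell^{-r}$,*
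$$\nu(S(J)+C\omega\ell)\le2\nu(K_\omega+\delta). \tag{10}$$

*Proof.* Put $B=\omega A$ and $X=B^2-W^2=\delta S(J)$. The commutation relations of $J$ give $\|[G(J),W]\|\le C\|G\||w|\ell^2$.

**Case 1: $\omega\le\omega_-/2$.** Here $\delta\asymp1$, $B\asymp\omega\ell$ and $\|[B^2,W]\|\le C\omega^2\ell^2$. Take $\alpha=C/(\omega\ell)$, which is at most $\frac14$ if $C_1$ is large. Lemma 5 gives
$$(1-\alpha)B\le\omega\Lambda\le(1+\alpha)B. \tag{11}$$
Apply Lemma 6 with $H=B$. Since $\alpha\|B\|^2=O(\omega\ell)$, we get (9).

**Case 2: $\omega\ge\omega_-/2$ and $\omega_-=N$.** Now $F$ is vertical and $f\ge N$. We have $\Sigma^\circ=\operatorname{diag}(\eta,\eta,\delta/\eta)$, $|w|\asymp\eta$ and $\eta^2\le\delta\le C\eta$. Hence
$$\|\Sigma\|\le C\delta/\eta,\qquad B\ge c\eta\ell,\qquad\|[B^2,W]\|\le C\delta\eta\ell^2.$$
Take $\alpha=C\delta/(\eta^2\ell)$, which is again at most $\frac14$ if $C_1$ is large. Then (11) holds and Lemma 6 applies with $H=B$. Divide the quadratic operators in that lemma by $(1\pm2\alpha)^2$. Since $\alpha\|W\|^2=O(\delta\ell)$, they become $X+O(\delta\ell)$. This gives (9).

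**Case 3: $\omega\ge\omega_-/2$ and $\omega_-<N$.** Here $\|\Sigma\|\asymp1$, $\det\Sigma\asymp\delta\asymp\omega_--\omega$, and $c\sqrt\delta\,\ell\le B\le C\ell$. Also
$$\|[B^2,W]\|=\|[X,W]\|\le C\delta\ell^2,\qquad \|[B^2,X]\|\le C\delta\ell^3. \tag{12}$$

We first show that $X$ is positive where $B$ is small. At $\omega=\omega_-$, the equation $\det Q=0$ gives $\omega^2F\cdot S^\circ F=\det S^\circ<0$. Since $S^\circ$ has signature $(+,+,-)$, it is positive definite on $(S^\circ F)^\perp$. By (6), $S$ is then positive definite on $w^\perp=\ker q$. For $\omega<\omega_-$ we have $q>0$. By compactness, there are $c_0,C_0>0$ with $S+C_0\omega^2q\ge c_0I$ on $[\omega_-/2,\omega_-]$. Therefore
$$X\ge\delta(c_0\ell^2-C_0B^2). \tag{13}$$

Fix $\varrho>0$ with $8C_0\varrho^2\le c_0$. Let $\chi_1$, $\chi_2$ and $\tilde B/\ell$ be fixed smooth real functions of $B^2/\ell^2$ such that:

- $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ where $B\ge2\varrho\ell$, and $\chi_2=0$ where $B\le\varrho\ell$;
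- $\tilde B\ge\max(B,\varrho\ell/2)$, with $\tilde B=B$ where $B\ge\varrho\ell$.

For $\psi\in C_c^\infty(\mathbb R)$, Fourier inversion gives $\|[\psi(H),Y]\|\le C_\psi\|[H,Y]\|$. Also $Y-\sum\chi_iY\chi_i=\sum\chi_i[\chi_i,Y]$. So (12) yields the localisation formulas
$$W=\sum\chi_iW\chi_i+O(\delta),\qquad X=\sum\chi_iX\chi_i+O(\delta\ell). \tag{14}$$
It also yields $\|[\tilde B^2,W]\|\le C\delta\ell^2$. Apply Lemma 6 with $H=\tilde B$ and $\alpha$ a large multiple of $\delta/\ell$. For each $C$ we obtain a $C'$ such that
$$\nu(\tilde B^2-W^2+C'\delta\ell)\le2\nu(\tilde B-W+C\delta), \tag{15}$$
$$2\nu(\tilde B-W-C\delta)\le\nu(\tilde B^2-W^2-C'\delta\ell)\le\nu(X-C'\delta\ell). \tag{16}$$
Below we use that $\nu(\chi H\chi)\le\nu(H)$ for Hermitian $\chi$.

*Lower bound, for $\omega\le\omega_--\ell^{-r}$.* Lemma 5 gives
$$\omega\Lambda\le B+Ce^{-cB}\le\tilde B+\delta.$$
The second inequality follows by treating $B\le\varrho\ell/4$ and $B\ge\varrho\ell/4$ separately. So $K_\omega+\delta\le\tilde B-W+2\delta$. Since $\tilde B\chi_2=B\chi_2$, (15) gives
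$$2\nu(K_\omega+\delta)\ge\nu\big(\chi_2(X+C'\delta\ell)\chi_2\big).$$
By (13), $\chi_1X\chi_1\ge0$. So by (14), $\chi_2(X+C'\delta\ell)\chi_2\le X+C''\delta\ell$. This proves (10), and hence the left half of (9).

*Upper bound, for $\omega\le\omega_--1/\ell$.* Now $B\ge c\sqrt\ell$, so the exponential term in Lemma 5 is $O(\delta)$. Thus
$$\omega\Lambda\ge g(B),\qquad g(b)=b-C\delta\ell^2/b^2.$$
By (13) and operator monotonicity of the square root,
$$W\le|W|\le G(B),\qquad G(b)=\big(b^2-\delta(c_0\ell^2-C_0b^2)\big)^{1/2}.$$
For an eigenvalue $b\le2\varrho\ell$ of $B$ we have $G(b)\le b-c_0\delta\ell^2/(4b)$. Hence
$$g(b)-G(b)\ge\frac{\delta\ell^2}b\Big(\frac{c_0}4-\frac Cb\Big)\ge c\delta\ell.$$
On the range of $\chi_2$ we have $g(B)\ge\tilde B-C\delta$. By (14), for large $\ell$,
$$K_\omega\ge(c\delta\ell-C\delta)\chi_1^2+\chi_2(\tilde B-W-C\delta)\chi_2\ge\chi_2(\tilde B-W-C\delta)\chi_2.$$
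Now (16) gives the right half of (9). ∎

### Away from the endpoints

We have $S_{\omega'}(J)-S_\omega(J)=(\omega'^2-\omega^2)(L^TL)(J)$, and $(L^TL)(J)\ge c\ell^2$. Choose $C_2$ large, and increase $C_1$ so that $C_1\ge2C_2$. For $\omega\ge C_1/\ell$,
$$S_{\omega-C_2/\ell}(J)\le S_\omega(J)-C\omega\ell,\qquad S_\omega(J)+C\omega\ell\le S_{\omega+C_2/\ell}(J). \tag{17}$$
Combine (9), (17), Lemmas 4 and 7, and the Lipschitz continuity of $\mu$. This gives
$$\mathcal N_n(\omega)=(2\ell+1)\mu(\omega)+O(1)\qquad\text{for } C_1/\ell\le\omega\le\omega_--C_1/\ell.$$

Since $\mathcal N_n$ is nonnegative and nondecreasing, this extends to $0<\omega<C_1/\ell$. The lower bound on $\mathcal N_n$ likewise extends up to $\omega_-$. If $\omega_-=N$, so does the upper bound, because $\mathcal N_n\le\ell$ and $\mu(N)=\frac12$.

### The endpoint $\omega_-<N$

It remains to exclude an excess of eigenvalues just below $\omega_-$. By (7), $K_\omega$ is defined and smooth on $[\omega_-/2,\omega_-]$. Put $K_*=K_{\omega_-}$.

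The inverse of (7) is uniformly bounded, and its $\omega$-derivative is $-\Delta_\Sigma^{-1}\Delta_{\Sigma'}\Delta_\Sigma^{-1}$. By Markov's inequality, differentiation and restriction to $S^2$ have $L^2$ norms on $\Pi_\ell$ bounded by a power of $\ell$. Hence there are a fixed $r\ge1$ and a Hermitian $K_1$ with
$$K_{\omega_--\varepsilon}=K_*+\varepsilon K_1+O(\varepsilon^2\ell^r),\qquad\|K_1\|=O(\ell^r). \tag{18}$$

Next we show that $K_*$ has a spectral gap. At $\omega_-$ the matrix $S^\circ$ is invertible, so $w\ne0$. The eigenvalue $\omega_-$ of $\mathbf A$ is simple. Taking the residue of the resolvent in (6) therefore gives $\omega\Sigma-i[w]=zz^*$ at $\omega_-$, for some $z\in\mathbb C^3\setminus0$.

Green's formula now gives $K_*\ge0$. Complex conjugation gives $\omega\Lambda+W\ge0$, that is, $K_*\ge-2W$. So $K_*$ has at least $\ell$ eigenvalues that are at least $2|w|$.

On the other hand, if $z^*k=0$ and $k\cdot k=1$, then $zz^*\nabla\phi_k=0$. Thus $\Delta_\Sigma\phi_k=0$, and the trace of $\phi_k$ lies in $\ker K_*$. Choose $\ell+1$ pairwise nonproportional such vectors $k$. The leading terms $(k\cdot y)^\ell$ are linearly independent. By uniqueness of harmonic extension, so are the traces. Therefore $\dim\ker K_*=\ell+1$, and $K_*\ge2|w|$ on the orthogonal complement.

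Let $K_2$ be the compression of $K_1$ to $\ker K_*$. Let $0<\varepsilon\le\varepsilon_1:=\ell^{-2r-1}$. With respect to $\ker K_*\oplus(\ker K_*)^\perp$, the off-diagonal blocks in (18) are $O(\varepsilon\ell^r)$. By the gap and the Cauchy–Schwarz inequality, $K_{\omega_--\varepsilon}$ lies between two block-diagonal operators. Their first blocks are $\varepsilon(K_2\pm C/\ell)$, and their second blocks are positive.

Put $\omega_1=\omega_--\varepsilon_1$. Since $\delta(\omega_1)\ge c\varepsilon_1$, for large $\ell$ we obtain
$$\nu(K_{\omega_--\varepsilon})\ge\nu(K_2+C/\ell)\ge\nu(K_2+c-C/\ell)\ge\nu\big(K_{\omega_1}+\delta(\omega_1)\big).$$
By (10), (17) and Lemma 7, the last term is at least $\ell-(2\ell+1)\mu(\omega_-)-C$. Lemma 4 and monotonicity give
$$\mathcal N_n(\omega)\le(2\ell+1)\mu(\omega_-)+C\qquad\text{for all }\omega<\omega_-.$$
For $\omega\ge\omega_--C_1/\ell$ this is the missing upper bound. Since $2\ell+1=2n+3$, Theorem 2(a) is proved. ∎
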